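\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\rank}{rank}
\newcommand{\cN}{{\cal N}}
\newcommand{\cS}{{\cal S}}
\newcommand{\pf}{\noindent{\bf Proof}\ \ }
\newcommand{\fin}{\hspace*{\fill}$\square$\medskip}
\title{On the maximum nilpotent orbit commuting with a matrix:\\
a short proof of Oblak's recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $J$ be a nilpotent matrix over an infinite field. We give a short,
self-contained proof that the maximum Jordan type of a nilpotent matrix
commuting with $J$ is computed by the recursion conjectured by Oblak and first
proved by Basili. Following Irving, Ko\v{s}ir and Mastnak, we use an operator on
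partitions due to Burge. The algebraic part of our proof is one elementary rank
inequality applied twice, first to a quotient of a free module and then to a
submodule. The combinatorial part is a check of three cases.

\vspace{1mm}\noindent
{\em Keywords:} commuting matrices, Jordan type, Oblak's recursion.
\end{abstract}

\section{Introduction}\label{introduction}

Throughout, $K$ is an infinite field of any characteristic and vector spaces
are finite dimensional. The Jordan type of a nilpotent endomorphism is the
partition formed by the orders of its Jordan blocks; the empty partition is
allowed. We write $|B|$ for the sum of the parts of a partition $B$. For
$l\geq 0$ we write $B-l$ for the partition obtained by subtracting $l$ from
every part and keeping only the positive results. If $J$ has Jordan type $B$,
then its restriction to the image of $J^l$ has Jordan type $B-l$, so that
$\rank J^l=|B-l|$. These ranks determine $B$. For partitions of the same
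integer, $B\leq B'$ means that $|B-l|\leq |B'-l|$ for all $l$. This is the
dominance order, which describes the closures of nilpotent orbits.

Let $J$ be an $n\times n$ nilpotent matrix of Jordan type
$B=(\mu_1,\ldots,\mu_t)$ and let $\cN_B$ be the set of nilpotent matrices which
commute with $J$. The Jordan types of the elements of $\cN_B$ have a maximum,
denoted by $Q(B)$; the reason is recalled in Subsection \ref{space}. The number
of parts of $Q(B)$ was found by Basili \cite{Bas03} and its largest part by
Oblak \cite{Obl}, who then conjectured the following description of all the
parts.

Let $f_q$ be the number of parts of $B$ equal to $q$, with $f_0=0$. For an
integer $p\geq 1$, let $D_pB$ be obtained from $B$ by deleting the parts equal
to $p$ or $p-1$ and subtracting $2$ from the parts greater than $p$ (zeros are
discarded). We set
\begin{equation}\label{w}
w_p(B)=|B|-|D_pB|=(p-1)f_{p-1}+pf_p+2\sum_{q>p}f_q
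\end{equation}
and, if $B$ is not empty, we let $\omega(B)$ be the maximum of $w_p(B)$ over the
parts $p$ of $B$.

\begin{theorem}\label{main}
If $p$ is any part of $B$ such that $w_p(B)=\omega(B)$, then
$$Q(B)=\big(\omega(B),\,Q(D_pB)\big).$$
\end{theorem}

This is the main theorem of \cite{Bas17}, where $\omega(B)$ and $D_pB$ are
called $\omega_1$ and $\widehat B$.

\begin{example}\label{ex1}{\rm
For $B=(7,4,3,3,1)$ the values of $w_p(B)$ at $p=7,4,3,1$ are $7,12,10,9$.
Hence $\omega(B)=12$ and $D_4B=(5,1)$. Two more steps give $Q(B)=(12,5,1)$.}
\end{example}

Iarrobino and Khatami \cite{IK} showed that the recursion gives a lower bound
for $Q(B)$, and Khatami \cite{Kha} showed that its result does not depend on the
choices of $p$. Basili \cite{Bas17} proved Theorem \ref{main} through a study of
a maximal nilpotent subalgebra of the centralizer of $J$ and of an associated
graph. A second proof was given by Irving, Ko\v{s}ir and Mastnak \cite{IKM} in
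their solution of the Box Conjecture (see also the survey \cite{Kos}). It is the
work closest to ours, and it relies on the following operator, which comes from
Burge \cite{Bur}.

We define $\epsilon_q\in\{0,1\}$ for $q\geq1$ by descending induction:
$\epsilon_q=0$ for $q>\mu_1$, and
\begin{equation}\label{eps}
\epsilon_q=1\quad\Longleftrightarrow\quad f_q>0\ \mbox{ and }\ \epsilon_{q+1}=0 .
\end{equation}
We call $q$ {\em marked} if $\epsilon_q=1$. The partition $\partial B$ is
obtained from $B$ by lowering by $1$, for each marked $q$, one part equal to
$q$. Thus the multiplicity of $q\geq 1$ in $\partial B$ is
$f_q-\epsilon_q+\epsilon_{q+1}$.

\begin{theorem}[\cite{IKM}]\label{shift}
For every partition $B$ we have $Q(\partial B)=Q(B)-1$.
\end{theorem}

The plan of proving Theorem \ref{shift} and then comparing Oblak's recursion
with $\partial$ belongs to \cite{IKM}. There it is carried out by means of
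Shayman's description of the invariant subspaces of a nilpotent matrix
\cite{Sha} and Burge's encoding of partitions by binary words. Our contribution
is a shorter proof of both halves, which needs neither tool.

In Section \ref{image} we prove Theorem \ref{shift}. A subquotient argument
gives a rank inequality, which determines the Jordan type of $J$ on the image of
a generic commuting nilpotent matrix; this yields $Q(B)-1\leq Q(\partial B)$.
The opposite inequality comes from applying the same result to the module of
relations of a presentation. In Section \ref{recursion} we deduce Theorem
\ref{main}, and in Section \ref{other} we note some consequences. No result of
the papers quoted above is assumed: the only structure theorems we use are the
Jordan and Smith normal forms.

\section{On the image of a commuting nilpotent matrix}\label{image}

\subsection{A rank inequality}

The case $l=0$ of the next lemma is contained in Proposition 2.4 of
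\cite{Bas03}.

\begin{lemma}\label{bound}
Let $A$ and $J$ be commuting nilpotent endomorphisms of $V$, and let $B$ be the
Jordan type of $J$. Then $\rank J^lA\leq|\partial B-l|$ for all $l\geq0$.
\end{lemma}

\pf If $Z$ is a quotient of two $A$-stable subspaces of $V$, let $k(Z)$ be the
dimension of the kernel of $A$ on $Z$. This is also the dimension of the
cokernel, so it cannot increase when we pass to a stable subspace or to a
quotient. It is positive if $Z\neq0$. Setting $k_l=k(J^lV)$, we have
$$\rank J^lA=|B-l|-k_l,\qquad |\partial B-l|=|B-l|-\sum_{q>l}\epsilon_q .$$
We prove that $k_l\geq\sum_{q>l}\epsilon_q$ by descending induction on $l$, the
case $l\geq\mu_1$ being trivial. If $\epsilon_{l+1}=0$, it is enough to note
that $k_l\geq k_{l+1}$.

If $\epsilon_{l+1}=1$, then $\epsilon_{l+2}=0$ and $J$ has a Jordan block of
order $l+1$. Hence $C=\ker J\cap J^lV$ is not contained in $E=J^{l+1}V$.
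Consider the following subquotient of $J^lV$:
$$(C+E)/(C\cap E)\ =\ C/(C\cap E)\ \oplus\ E/(C\cap E).$$
Both summands are $A$-stable and the first is not zero. Since
$C\cap E=\ker J\cap E$, the map $J$ identifies the second with $J^{l+2}V$,
compatibly with $A$. Therefore $k_l\geq1+k_{l+2}$, which completes the
induction. \fin

\subsection{A linear space of nilpotent matrices}\label{space}

Let $R=K[y]/(y^N)$ and let $F=R^t$, with basis $e_1,\ldots,e_t$. The {\em type}
of an $R$-module is the Jordan type of multiplication by $y$. Ranks and
dimensions are always taken over $K$. For a sequence of integers
$N>\lambda_1\geq\cdots\geq\lambda_t\geq0$ we set
$$U_\lambda=y^{\lambda_1}Re_1\oplus\cdots\oplus y^{\lambda_t}Re_t .$$
Then $F/U_\lambda$ has type $\lambda$ (zero entries being ignored), and
$U_\lambda$ has type $\lambda^*=(N-\lambda_t,\ldots,N-\lambda_1)$. We identify
$\cN_\lambda$ with the set of nilpotent $R$-endomorphisms of $F/U_\lambda$.

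Let $\cS_\lambda$ be the $K$-vector space of the $t\times t$ matrices
$X=(x_{ij})$ over $R$, acting on $F$ by $Xe_j=\sum_ix_{ij}e_i$, such that
$$x_{ij}\in y^{\max(1,\,\lambda_i-\lambda_j)}R\qquad\mbox{for } i\leq j .$$
Such a matrix maps $U_\lambda$ into itself. It is nilpotent, because it is
strictly lower triangular modulo $y$. The space $\cS_\lambda$ is a lift to $F$
of the nilpotent subalgebra used in \cite{Bas03,Bas17}, and the next lemma is
standard.

\begin{lemma}\label{triangular}
Every $A\in\cN_\lambda$ is conjugate to the map induced on $F/U_\lambda$ by an
element of $\cS_\lambda$.
\end{lemma}

\pf Represent $A$ by a matrix $(x_{ij})$ over $R$, taking $x_{ij}=0$ if
$\lambda_i=0$ or $\lambda_j=0$. Since $y^{\lambda_j}e_j\in U_\lambda$, we have
$x_{ij}\in y^{\lambda_i-\lambda_j}R$ whenever $\lambda_i>\lambda_j$. So the
constant terms of the $x_{ij}$ form a block lower triangular matrix, with one
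diagonal block for each value taken by $\lambda$. Apart from zero rows and
columns, this matrix represents $A$ modulo $y$; hence its diagonal blocks are
nilpotent. Conjugation by a suitable block diagonal matrix over $K$ makes them
strictly lower triangular. This conjugation preserves $U_\lambda$ and carries
$(x_{ij})$ into $\cS_\lambda$. \fin

We call $X\in\cS_\lambda$ {\em generic} if, on each of the three spaces $F$,
$U_\lambda$ and $F/U_\lambda$, each of the maps $y^lX^k$ ($k,l\geq0$) has the
largest rank possible for an element of $\cS_\lambda$. Only finitely many of
these maps are not identically zero, and the largest rank of each is attained
wherever a certain nonzero polynomial on $\cS_\lambda$ does not vanish. As $K$
is infinite, generic elements exist. By Lemma \ref{triangular} the maximum
$Q(\lambda)$ exists, and it is the Jordan type of a generic $X$ on
$F/U_\lambda$.

\begin{corollary}\label{generic}
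Let $V$ be $F/U_\lambda$ or $U_\lambda$, and let $P$ be its type. If $SV$ has
type $\partial P$ for some $S\in\cS_\lambda$, then $XV$ has type $\partial P$
for every generic $X\in\cS_\lambda$.
\end{corollary}

\pf By Lemma \ref{bound} and the genericity of $X$, for all $l$ we have
$$|\partial P-l|\geq\dim y^lXV\geq\dim y^lSV=|\partial P-l| ,$$
and the numbers $\dim y^lXV$ determine the type of $XV$. \fin

\subsection{Proof of Theorem \ref{shift}}

We may assume that $B=\mu=(\mu_1,\ldots,\mu_t)$ is not empty. We take
$N=\mu_1+1$ and let $r$ be the number of marked integers. For each marked $q$,
the indices $i$ such that $\mu_i\in\{q,q-1\}$ form an interval, which we call
the {\em group} of $q$. By (\ref{eps}) every index lies in exactly one group.
Let $\nu$ be the sequence obtained from $\mu$ by lowering by $1$, for each
marked $q$, the last entry equal to $q$. Thus $\nu$ is $\partial B$, possibly
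followed by a zero.

The next lemma uses the familiar fact that a nilpotent matrix whose block orders
differ by at most $1$ is similar to a power of a single Jordan block. Part b)
reflects the inverse relation between the forward and backward pairings of
\cite{Bur,IKM}.

\begin{lemma}\label{S}
There exists $S\in\cS_\mu\cap\cS_\nu$ with $\dim\ker S=r$ such that:
\begin{itemize}
\item[a)] $S(F/U_\mu)$ has type $\partial B$;
\item[b)] $SU_\nu$ has type $\mu^*$, and $\mu^*=\partial(\nu^*)$.
\end{itemize}
\end{lemma}

\pf For each group $\{a,\ldots,b\}$ we set $Se_i=e_{i+1}$ for $a\leq i<b$ and
$Se_b=ye_a$. Since $\mu_a-\mu_b\leq1$ and $\nu_a-\nu_b\leq1$, we have
$S\in\cS_\mu\cap\cS_\nu$. Each group gives one Jordan chain of $S$:
$$e_a,\ldots,e_b,\ ye_a,\ldots,ye_b,\ \ldots,\ y^{N-1}e_a,\ldots,y^{N-1}e_b .$$
Hence $\dim\ker S=r$. Suppose that this is the group of $q$ and that $c$ is the
last index with $\mu_c=q$. The vectors of the chain which lie in $U_\nu$ are
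$y^{q-1}e_c$ and those after it, while those which lie in $U_\mu$ are just the
ones after it. Therefore
$$SU_\nu=U_\mu,\qquad \ker S\subseteq U_\nu .$$
So $S$ induces an isomorphism of $R$-modules from $F/U_\nu$ to $SF/U_\mu$. This
proves a), and we also see that $SU_\nu$ has type $\mu^*$.

On the group of $q$ the numbers $N-\nu_i$ lie in $\{N-q+1,N-q\}$, and the first
value occurs at $i=c$. The values $N-q+1$ belonging to different groups differ
by at least $2$. By (\ref{eps}) they are exactly the marked integers of $\nu^*$.
Lowering the part $N-\nu_c$ in each group gives $\mu^*$, so
$\partial(\nu^*)=\mu^*$. \fin

\begin{example}{\rm
For $B=(7,4,3,3,1)$ the marked integers are $7,4,1$ and $\nu=(6,3,3,3,0)$. The
map $S$ is given by $e_1\mapsto ye_1$, $\ e_2\mapsto e_3\mapsto e_4\mapsto ye_2$,
$\ e_5\mapsto ye_5$. Here $N=8$, $\nu^*=(8,5,5,5,2)$ and
$\partial(\nu^*)=(7,5,5,4,1)=\mu^*$.}
\end{example}

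\noindent{\bf Proof of Theorem \ref{shift}}\medskip

\noindent{\em First step: $Q(B)-1\leq Q(\partial B)$.} Let $X$ be generic in
$\cS_\mu$ and let $V=F/U_\mu$. By Lemma \ref{S} a) and Corollary \ref{generic},
the module $XV$ has type $\partial B$. The restriction of $X$ to $XV$ is a
nilpotent endomorphism of this module, of Jordan type $Q(B)-1$. This gives the
inequality.\medskip

\noindent{\em Second step: $Q(\partial B)\leq Q(B)-1$.} Now let $X$ be generic
in $\cS_\nu$, so that its Jordan type on $F/U_\nu$ is $Q(\partial B)$. We
consider the module
$$V=F/XU_\nu .$$
By Lemma \ref{S} b) and Corollary \ref{generic}, the submodule $XU_\nu$ has type
$\mu^*$. By the Smith normal form there is a basis $e'_1,\ldots,e'_t$ of $F$
such that $XU_\nu=\bigoplus_iy^{d_i}Re'_i$ with $0\leq d_i\leq N$. The numbers
$N-d_i$ are then the parts of $\mu^*$, so the $d_i$ are the parts of $\mu$ and
$V$ has type $B$. Since $X$ maps $XU_\nu$ into itself, it induces a nilpotent
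endomorphism of $V$, whose Jordan type $L$ satisfies $L\leq Q(B)$.

The kernel of $X$ on $U_\nu$ has dimension $|\nu^*|-|\mu^*|=r$. By genericity,
its kernel on $F$ has dimension at most $\dim\ker S=r$. Hence
$\ker X\subseteq U_\nu$, and $X$ induces an isomorphism
$$F/U_\nu\ \longrightarrow\ XF/XU_\nu=XV$$
which commutes with the action of $X$. Comparing the Jordan types of $X$ on the
two sides, we get $Q(\partial B)=L-1\leq Q(B)-1$. \fin

\section{Proof of Theorem \ref{main}}\label{recursion}

A part of $B$ need not be a part of $\partial B$. We therefore check first that
nothing changes if $p$ is allowed to be any positive integer.

\begin{lemma}\label{anyp}
If $B$ is not empty, then $w_p(B)\leq\omega(B)$ for every integer $p\geq1$. If
equality holds, then $D_pB=D_{p'}B$ for some part $p'$ of $B$.
\end{lemma}

\pf Let $p'$ be the largest part of $B$ not exceeding $p$, or the smallest part
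of $B$ if all parts exceed $p$. In both cases the definition shows that
$D_{p'}B$ is obtained from $D_pB$ by deleting some parts, possibly none. Both
claims now follow from $w_p(B)=|B|-|D_pB|$. \fin

The next proposition is our form of the compatibility between $\partial$ and
Oblak's recursion found in \cite{IKM}.

\begin{proposition}\label{commute}
Let $|B|>1$ and let $p$ be a part of $B$ with $w_p(B)=\omega(B)$. Then
$\partial B$ is not empty and
$$w_p(\partial B)=\omega(\partial B)=\omega(B)-1,\qquad
D_p\,\partial B=\partial\,D_pB .$$
\end{proposition}

\pf It is clear that $\partial B$ is not empty. Let $s$ be a part of $B$ or of
$\partial B$; then exactly one of $s$ and $s+1$ is marked for $B$. In (\ref{w})
a part $q$ contributes to $w_s$ the amount $0$ if $q<s-1$, the amount $q$ if
$q\in\{s-1,s\}$, and the amount $2$ if $q>s$. Hence, with the convention
$\epsilon_0=1-\epsilon_1$,
$$w_s(\partial B)=w_s(B)-(s-1)\epsilon_{s-1}-\epsilon_s+(s-2)\epsilon_{s+1}.$$
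There are three possibilities for $(\epsilon_{s-1},\epsilon_s,\epsilon_{s+1})$.
\begin{itemize}
\item If it is $(0,1,0)$ or $(1,0,1)$, then $w_s(\partial B)=w_s(B)-1$.
\item If it is $(0,0,1)$, then $s\geq2$, and (\ref{eps}) gives
$f_{s-1}=0<f_{s+1}$. By (\ref{w}),
$$w_{s+1}(B)-w_s(B)=(s-1)(f_{s+1}-f_{s-1})\geq s-1 .$$
So $w_s(B)<\omega(B)$ and $w_s(\partial B)=w_s(B)+s-2\leq w_{s+1}(B)-1$.
\end{itemize}
In every case Lemma \ref{anyp} gives $w_s(\partial B)\leq\omega(B)-1$, so
$\omega(\partial B)\leq\omega(B)-1$. The last case cannot occur for $s=p$.
Therefore $w_p(\partial B)=\omega(B)-1$, which by Lemma \ref{anyp} proves the
first claim, and moreover $\epsilon_{p-1}=\epsilon_{p+1}$.

For $q\geq1$ we set $\sigma(q)=q$ if $q<p-1$ and $\sigma(q)=q+2$ otherwise. For
any partition $P$, the multiplicity of $q$ in $D_pP$ is the multiplicity of
$\sigma(q)$ in $P$. Since $\epsilon_{p-1}=\epsilon_{p+1}$, we have
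$\epsilon_{\sigma(q+1)}=\epsilon_{\sigma(q)+1}$ for all $q\geq 1$. It follows
that the sequence $(\epsilon_{\sigma(q)})$ satisfies the recursion (\ref{eps})
for $D_pB$. The multiplicity of $q$ in $\partial D_pB$ is thus
$f_{\sigma(q)}-\epsilon_{\sigma(q)}+\epsilon_{\sigma(q)+1}$, and this is also its
multiplicity in $D_p\partial B$. \fin

\noindent{\bf Proof of Theorem \ref{main}}\ \ We use induction on $n=|B|$, the
case $n=1$ being trivial. Let $n>1$. By Proposition \ref{commute} and Lemma
\ref{anyp} there is a part $p'$ of $\partial B$ such that
$$w_{p'}(\partial B)=\omega(\partial B)=\omega(B)-1,\qquad
D_{p'}\,\partial B=\partial\,D_pB .$$
We apply Theorem \ref{shift} to $B$, the inductive hypothesis to $\partial B$,
and Theorem \ref{shift} to $D_pB$:
$$Q(B)-1=Q(\partial B)=\big(\omega(B)-1,\,Q(\partial D_pB)\big)
=\big(\omega(B)-1,\,Q(D_pB)-1\big).$$
Hence $\big(\omega(B),Q(D_pB)\big)$ is a partition, and its parts greater than
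$1$ are those of $Q(B)$. By (\ref{w}) both are partitions of $n$, so they also
have the same number of parts equal to $1$. \fin

\section{Some consequences}\label{other}

Theorem \ref{main} was proved for every admissible $p$. It therefore contains
Khatami's result \cite{Kha} that the choices in the recursion do not matter, as
well as Oblak's formula \cite{Obl} for the largest part of $Q(B)$. Iterating
Theorem \ref{shift} gives $Q(\partial^kB)=Q(B)-k$, and hence the following
restatement of the description of $Q(B)$ in \cite{IKM}.

\begin{corollary}
For every $k\geq0$, the maximum of $\rank A^k$ for $A\in\cN_B$ is
$|\partial^kB|$.
\end{corollary}

For $k=1$ this says that $Q(B)$ has one part for each marked integer, which is
Basili's count in \cite{Bas03}.

\end{document}
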